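\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ind}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Rems}[Thm]{Remarks}
\newtheorem{Hyp}[Thm]{Hypothesis}

\begin{document}
\title{Martingales before and after a default:\\ a short proof of the density characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of El Karoui, Jeanblanc and Jiao which
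describes, in terms of a reference filtration, the martingales of its
progressive enlargement by a default time with a conditional density. One
identity for expected increments treats the periods before and after the
default together. It needs no formula for conditional expectations in the
enlarged filtration and no change of probability. The density is allowed to
vanish, the components of a martingale are constructed, and the after-default
condition is obtained for every value of the default time. We also prove the
local and multiplicative forms of the theorem, with an integrability condition
which is missing from the original statement and cannot be dropped.
\end{abstract}

\section{Introduction}

In a credit risk model, discounted prices are martingales in a filtration
$\bG$, obtained by adding the observation of a default time $\tau$ to a
reference filtration $\ff$. One would like to recognize these martingales by
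working in $\ff$ alone. Suppose that $\tau$ has an $\F_t$-conditional density
$\alpha_t(\theta)$ with respect to a measure $\eta$, and let
$S_t=\proba(\tau>t|\F_t)$. El Karoui, Jeanblanc and Jiao
\cite[Theorem 5.7]{EJJ}\footnote{Statements and their numbers are quoted from
the arXiv versions; for \cite{EJJ}, that of May 2009.} characterize the
$\bG$-martingales as the processes
\begin{equation}\label{dec}
X_t=Y_t\ind_{\{\tau>t\}}+Y_t(\tau)\ind_{\{\tau\le t\}}
\end{equation}
for which
\begin{equation}\label{MU}
M_t(\theta):=Y_t(\theta)\alpha_t(\theta)\quad(t\ge\theta)
\qquad\text{and}\qquad
U_t:=Y_tS_t+\int_0^tM_\theta(\theta)\,\eta(d\theta)
\end{equation}
have the martingale property in $\ff$.

Their proof cuts $X$ into a martingale stopped at $\tau$ and a martingale
starting at $\tau$, and studies each with a formula for $\G_t$-conditional
expectations. The simplest other proof that we know is due to Callegaro,
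Jeanblanc and Zargari \cite[Proposition 3.2]{CJZ}. It assumes a strictly
positive density, starts from a given representation \eqref{dec}, obtains the
condition on $M(\theta)$ for almost every $\theta$, and has $\E[X_t|\F_t]$ in
place of $U_t$. It goes through a probability making $\tau$ independent of
$\ff$, the martingales of the initial enlargement $\ff\vee\sigma(\tau)$, and
projection formulas before and after the default. A version with a random
loss is stated in \cite[Theorem 2.12]{TXY}, and the change of probability
method is extended to several defaults in \cite{EJJ2}.

Our aim is to do without these intermediate results. The observation is that,
as soon as the $M(\theta)$ are martingales,
\begin{equation}\label{key}
\E\big[\ind_A\ind_{\{\tau>r\}}(X_t-X_s)\big]=\E\big[\ind_A(U_t-U_s)\big],
\qquad 0\le r\le s\le t,\quad A\in\F_s .
\end{equation}
This follows in two lines from the definition of the density. The events on
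the left generate $\G_s$, so $X$ is a $\bG$-martingale exactly when $U$ is an
$\ff$-martingale. It then remains to construct the $M(\theta)$ from a given
martingale $X$, which we do by testing its increments against a sign. No
$\G_t$-conditional expectation is computed, and stochastic calculus appears
only in the passage to the multiplicative form.

Some ingredients are borrowed. Integrating test variables against the density
is the method of \cite[Theorem 3.1]{EJJ}. The proof in \cite{CJZ} also uses the
martingale property of $M(\theta)$ under the integral sign, and builds
parametrized martingales from terminal values, as does Fontana \cite{Fo} for
the initial enlargement. Lemma \ref{param} is a special case of results of
Stricker and Yor \cite{SY}. Representations of the type \eqref{dec} for general
optional processes are studied by Song \cite{So}; we do not use his results.

The original statement needs a correction. It asks only that $U$ be a
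\emph{local} martingale and puts no integrability condition on $X$. Read
literally, its ``if'' part is then false (Remarks \ref{sharp}). We prove the
equivalence with either of the two natural repairs: $X$ is integrable and $U$
is a martingale (Theorem \ref{main}), or $X$ is of class (DL) and $U$ is a local
martingale (Corollary \ref{original}). Every $\bG$-martingale satisfies both, so
nothing is lost in the ``only if'' part.

Section 2 describes the framework. The characterization is proved in Section 3,
and its local and multiplicative forms in Section 4.

\section{The filtrations and the conditional density}

\subsection{Information and density hypothesis}

Let $(\Omega,\mathcal A,\proba)$ carry a filtration $\ff=(\F_t)_{t\ge0}$
satisfying the usual conditions and a random variable $\tau$ with values in
$(0,\infty)$. We write $\B$ for the Borel $\sigma$-algebra of $\R_+$, and define
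$\bG$ by $\G_t=\F_t\vee\sigma(\{\tau>r\},\,r\le t)$. The events
\begin{equation}\label{pi}
A\cap\{\tau>r\},\qquad A\in\F_t,\quad 0\le r\le t,
\end{equation}
form a $\pi$-system which contains $\Omega$ and generates $\G_t$. It follows
that a $\G_t$-measurable variable can be written $f(\tau)$ with $f$ measurable
for $\F_t\otimes\B$, and that it agrees on $\{\tau>t\}$ with an
$\F_t$-measurable variable. Our only assumption is the one made in \cite{EJJ}.

\begin{Hyp}[Density hypothesis]
There are a $\sigma$-finite non-atomic measure $\eta$ on $\R_+$ and, for each
$t$, a non-negative $\F_t\otimes\B$-measurable function $\alpha_t$ such that
$\proba(\tau\in d\theta|\F_t)=\alpha_t(\theta)\eta(d\theta)$.
\end{Hyp}

Equivalently, for every $\F_t\otimes\B$-measurable $h$ such that $h\ge0$ or
$h(\tau)$ is integrable,
\begin{equation}\label{D}
\E[h(\tau)]=\int_0^\infty\E[h(\theta)\alpha_t(\theta)]\,\eta(d\theta).
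\end{equation}

We take the supermartingale $S$ c\`adl\`ag, with $S_{0-}=1$, and set
$\zeta=\inf\{t:S_{t-}=0\}$. Recall that a non-negative c\`adl\`ag
supermartingale stays at zero once it, or its left limit, has reached zero.
Thus $S>0$ on $[0,\zeta)$ and $S=0$ on $[\zeta,\infty)$. Also
$\proba(\tau>t,\,S_t=0)=0$ for each $t$.

\subsection{Regular versions}

This subsection is concerned only with the choice of versions.

\medskip
\noindent\textbf{Notation:} A process $X$ is \emph{integrable} if each $X_t$
is. A \emph{field} is an $\mathcal O(\ff)\otimes\B$-measurable real function
$H_t(\omega,\theta)$, where $\mathcal O(\ff)$ is the optional $\sigma$-algebra.
Then $H_t$ is $\F_t\otimes\B$-measurable and $(H_t(t))_{t\ge0}$ is optional. A
field is \emph{regular} if it is c\`adl\`ag in $t$ for all $(\omega,\theta)$
outside a countable union of $\proba\otimes\eta$-null sets, each belonging to
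some $\F_n\otimes\B$. By \eqref{D}, $H(\tau)$ is then a.s.\ c\`adl\`ag.

\medskip
A version of the density must be fixed for the diagonal in \eqref{MU} to make
sense. By Jacod's lemma \cite[Lemme 1.8]{Ja}, in the form given in
\cite[Lemma 2.3]{Fo}, we take for $\alpha$ a non-negative regular field such
that $\alpha(\theta)$ is a c\`adl\`ag $\ff$-martingale for every
$\theta$.\footnote{The lemma is stated with the law of $\tau$ in place of
$\eta$. Multiply by the density of this law with respect to $\eta$.} On the set
where $\inf_{q\in\mathbb Q\cap[0,n]}\alpha_q(\theta)=0$ we have
$\alpha_n(\theta)=0$ a.s. Applying \eqref{D} to the indicator of this set, we
see that
\begin{equation}\label{pos}
\alpha(\tau)\ \text{is a.s.\ c\`adl\`ag and strictly positive.}
\end{equation}

\begin{Lem}\label{param}
Let $\xi\in L^1(\F_n\otimes\B,\proba\otimes\eta)$. There is a regular field $N$
such that, for $\eta$-almost every $\theta$, $N(\theta)$ is a c\`adl\`ag version
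of the martingale $(\E[\xi(\theta)|\F_t])_{t\ge0}$.
\end{Lem}

\begin{proof}
This is clear for linear combinations of indicators of rectangles of finite
measure. Choose such combinations $\xi^k$ with $\|\xi^k-\xi\|_1\le4^{-k}$, and
let $N^k$ be their fields. Doob's maximal inequality, integrated in $\theta$,
gives
\[
(\proba\otimes\eta)\Big(\sup_t|N^{k+1}_t-N^k_t|>2^{-k}\Big)\le2^{1-k}.
\]
By the Borel--Cantelli lemma, $N^k$ converges uniformly in $t$ outside a null
set of $\F_n\otimes\B$. Put $N=\lim_kN^k$ wherever a finite limit exists, and
$N=0$ elsewhere. For $\eta$-almost every $\theta$ we have
$\sum_k\E|\xi^k(\theta)-\xi(\theta)|<\infty$, which identifies $N(\theta)$.
\end{proof}

\section{From $\ff$-martingales to $\bG$-martingales and back}

Given an $\ff$-adapted process $Y$ and a field $Y(\cdot)$, we define $M$ and $U$
by \eqref{MU}. The \emph{after-default condition} is
\begin{equation}\label{AD}
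\text{for every $\theta\ge0$,}\quad(M_t(\theta),\,t\ge\theta)\quad
\text{is an $\ff$-martingale.}\tag{AD}
\end{equation}
We first show what this condition implies, and then that it can be met for
every $\bG$-martingale.

\subsection{An identity for the increments}

\begin{Pro}\label{identity}
Let $X$ be an integrable process such that \eqref{dec} holds a.s.\ for each $t$,
and assume \eqref{AD}. Then $U$ is well defined and integrable, and \eqref{key}
holds. Consequently $X$ is a $\bG$-martingale if and only if $U$ is an
$\ff$-martingale.
\end{Pro}

\begin{proof}
By \eqref{AD}, $\E|M_\theta(\theta)|\le\E|M_t(\theta)|$ for $\theta\le t$. Hence,
by \eqref{D},
\begin{equation}\label{int}
\E\Big[|Y_t|S_t+\int_0^t|M_\theta(\theta)|\,\eta(d\theta)\Big]\le\E|X_t|<\infty .
\end{equation}
Let $r\le s\le t$ and $A\in\F_s$. Using \eqref{D} and then \eqref{AD},
\begin{align*}
\E[\ind_A\ind_{\{\tau>r\}}X_t]
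&=\E[\ind_AY_tS_t]+\int_r^t\E[\ind_AM_t(\theta)]\,\eta(d\theta)\\
&=\E[\ind_AY_tS_t]+\int_r^t\E[\ind_AM_{s\vee\theta}(\theta)]\,\eta(d\theta).
\end{align*}
Subtract the same equality with $t=s$. The integrals over $(r,s]$ cancel, and
what is left is \eqref{key}. Since $X$ is $\bG$-adapted and $U$ is
$\ff$-adapted, the last assertion follows from \eqref{pi}.
\end{proof}

\subsection{Construction of the after-default component}

\begin{Pro}\label{after}
For every c\`adl\`ag $\bG$-martingale $X$, there is a field $Y(\cdot)$ satisfying
\eqref{AD} such that, a.s., $X_t=Y_t(\tau)$ for all $t\ge\tau$.
\end{Pro}

\begin{proof}
For each $t$, write $X_t=f_t(\tau)$ with $f_t$ measurable for $\F_t\otimes\B$.
By \eqref{D}, $m_t:=f_t\alpha_t$ is $\proba\otimes\eta$-integrable. For each
integer $n\ge1$, let $N^n$ be the field that Lemma \ref{param} attaches to $m_n$.
Fix $t\le n$ and put
$h(\theta)=\ind_{\{\theta\le t\}}\operatorname{sgn}(N^n_t(\theta)-m_t(\theta))$.
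Then $h(\tau)$ is $\G_t$-measurable, so \eqref{D}, at times $n$ and $t$, gives
\begin{equation}\label{sign}
\begin{split}
\int_0^t\E|N^n_t(\theta)-m_t(\theta)|\,\eta(d\theta)
&=\int_0^\infty\E\big[h(\theta)(m_n(\theta)-m_t(\theta))\big]\,\eta(d\theta)\\
&=\E[h(\tau)(X_n-X_t)]=0 .
\end{split}
\end{equation}

In particular $N^{n+1}_n(\theta)=m_n(\theta)$ a.s.\ for $\eta$-almost every
$\theta\le n$. So, for $\theta$ outside one $\eta$-null Borel set $Z$, the
conclusion of Lemma \ref{param} holds for all $n$, and
$N^{n+1}(\theta)=N^n(\theta)$ on $[0,n]$ for all $n\ge\theta$. Define
\[
N_t(\theta)=\ind_{\{\theta\notin Z\}}N^n_t(\theta)\quad\text{for }n-1\le t<n,
\qquad Y_t(\theta)=N_t(\theta)/\alpha_t(\theta),
\]
with the convention $x/0=0$. The field $N$ is regular, and
$(N_t(\theta),\,t\ge\theta)$ is a c\`adl\`ag martingale for every $\theta$. On
$\{\alpha_t(\theta)=0\}$ we have a.s.\ $\alpha_n(\theta)=0$ for $n>t$, hence
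$m_n(\theta)=0$, hence $N_t(\theta)=0$. By right-continuity this holds for all
$t$ at once. Thus $M(\theta)=N(\theta)$, which proves \eqref{AD}.

Finally, by \eqref{D} and \eqref{sign},
\[
\E\big[|Y_t(\tau)-X_t|\ind_{\{\tau\le t\}}\big]
=\int_0^t\E|N_t(\theta)-m_t(\theta)|\,\eta(d\theta)=0 .
\]
Both $X$ and, by \eqref{pos}, $Y(\tau)$ are right-continuous, so they a.s.\
agree on $[\tau,\infty)$.
\end{proof}

\subsection{The characterization}

A \emph{decomposition} of a process $X$ is a pair $(Y,Y(\cdot))$ such that
\eqref{dec} holds up to indistinguishability, where $Y(\cdot)$ is a field and
$Y$ is $\ff$-adapted and right-continuous, with left limits wherever $S_->0$.
In particular $Y$ is c\`adl\`ag on $[0,\zeta)$, which is its domain in
\cite[Proposition 5.1]{EJJ}. The two propositions now yield the theorem.

\begin{Thm}\label{main}
A c\`adl\`ag process $X$ is a $\bG$-martingale if and only if it is integrable
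and has a decomposition $(Y,Y(\cdot))$ such that

1) $\big(Y_tS_t+\int_0^tY_s(s)\alpha_s(s)\eta(ds),\ t\ge0\big)$ is an
$\ff$-martingale;

2) for every $\theta\ge0$, $\big(Y_t(\theta)\alpha_t(\theta),\ t\ge\theta\big)$
is an $\ff$-martingale.
\end{Thm}

\begin{proof}
Sufficiency is contained in Proposition \ref{identity}. Conversely, let $X$ be a
$\bG$-martingale. Take $Y(\cdot)$ from Proposition \ref{after} and, for each $t$,
any $\F_t$-measurable $Y_t$ equal to $X_t$ on $\{\tau>t\}$. By Proposition
\ref{identity}, $U$ is a martingale. Let $\widetilde U$ be its c\`adl\`ag
modification, and replace $Y_t$ by
\[
\frac1{S_t}\Big(\widetilde U_t-\int_0^tM_\theta(\theta)\,\eta(d\theta)\Big)
\quad\text{for }t<\zeta,\qquad 0\quad\text{for }t\ge\zeta .
\]
For each $t$, this a.s.\ changes neither $Y_tS_t$ nor $Y_t\ind_{\{\tau>t\}}$. The
new process $Y$ has the required paths, and by right-continuity it agrees with
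$X$ on $[0,\tau)$.
\end{proof}

\begin{Rem}
The right-continuity of $X$ was used only to pass from each $t$ to all $t$. The
construction therefore gives a right-continuous modification of any
$\bG$-martingale. Applied to $(\E[\xi|\G_u])_{u\ge0}$ with $\xi$ bounded and
$\G_{t+}$-measurable, it shows that $\G_{t+}=\G_t$. So it makes no difference
whether $\bG$ is regularized on the right in its definition.
\end{Rem}

\section{Local and multiplicative forms}

In \cite{EJJ}, condition 1) is stated for local martingales, and also in terms
of the intensity. We now derive these forms. Let
$\rho_n=n\wedge\inf\{t:S_t\le1/n\}$. These stopping times increase to $\zeta$,
and the union of the intervals $[0,\rho_n]$ is $\{S_->0\}$. A process is a
\emph{local martingale up to $\zeta$} if, stopped at each $\rho_n$, it is an
$\ff$-local martingale. Every $\ff$-local martingale has this property, and the
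converse holds when $\zeta=\infty$. Given a decomposition, we set on $\{S_->0\}$
\[
\Lambda_t=\int_0^t\frac{\alpha_s(s)}{S_{s-}}\,\eta(ds),\qquad L=Se^{\Lambda},
\qquad C_t=\int_0^t(Y_s(s)-Y_s)\,d\Lambda_s,\qquad V=L\,(Y+C).
\]
The process $V$ is the second process in condition 1) of
\cite[Theorem 5.7]{EJJ}.

\begin{Pro}\label{local}
Let $X$ be an integrable c\`adl\`ag process with a decomposition satisfying
\eqref{AD}.

1) $U$ is a local martingale up to $\zeta$ if and only if $V$ is.

2) In that case, $X$ is a $\bG$-local martingale.
\end{Pro}

\begin{proof}
1) We integrate by parts, as in \cite{EJJ}. On $[0,\rho_n]$ we have $S_-\ge1/n$
and the paths of $Y$ are bounded. By \eqref{int}, applied to $X$ and to the
constant $1$, the processes $\Lambda$ and $C$ are continuous and of finite
variation there. Proposition \ref{identity} with $Y=Y(\cdot)=1$ shows that
$\mu_t=S_t+\int_0^t\alpha_s(s)\eta(ds)$ is a martingale. As $\eta$ has no atoms,
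$S_t\,d\Lambda_t=\alpha_t(t)\eta(dt)$, and so $dL=e^\Lambda d\mu$. If either $U$
or $V=e^\Lambda YS+LC$ is a semimartingale on $[0,\rho_n]$, so is the other, and
\[
dV_t=e^{\Lambda_t}dU_t+(Y_t-Y_t(t))L_t\,d\Lambda_t+L_t\,dC_t+C_t\,dL_t
=e^{\Lambda_t}(dU_t+C_t\,d\mu_t).
\]
The equivalence follows, since $e^{\pm\Lambda}$ and $C$ are continuous.

2) We repeat the computation of Proposition \ref{identity} with a stopping time.
Let $\sigma$ be a bounded $\ff$-stopping time such that $U_{\cdot\wedge\sigma}$
is a martingale. Let $\sigma'$ be the $\bG$-stopping time equal to $\sigma$ on
$\{\sigma<\tau\}$ and to $\infty$ elsewhere. Then
\[
X_{t\wedge\sigma'}=I_t+J_t,\qquad
I_t=Y_{t\wedge\sigma}\ind_{\{\tau>t\wedge\sigma\}},\qquad
J_t=Y_t(\tau)\ind_{\{\tau\le t\wedge\sigma\}} .
\]
For a bounded $\ff$-stopping time $\nu$, approximation from above gives
$\proba(\tau>\nu|\F_\nu)=S_\nu$. Hence
$\E|I_t|=\E|(YS)_{t\wedge\sigma}|\le\E|U_{t\wedge\sigma}|+\E|X_t|$ by
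\eqref{int}, while $|J_t|\le|X_t|$.

Let $r\le s\le t$ and $A\in\F_s$. The increment $I_t-I_s$ vanishes unless
$s<\sigma\wedge\tau$, and $A\cap\{s<\sigma\}\in\F_{s\wedge\sigma}$. Therefore
\[
\E[\ind_A\ind_{\{\tau>r\}}(I_t-I_s)]
=\E\big[\ind_A\big((YS)_{t\wedge\sigma}-(YS)_{s\wedge\sigma}\big)\big].
\]
Since $\{\theta\le\sigma\}\in\F_\theta$, \eqref{D} and \eqref{AD} give
\[
\E[\ind_A\ind_{\{\tau>r\}}J_t]
=\int_r^t\E[\ind_A\ind_{\{\theta\le\sigma\}}M_{s\vee\theta}(\theta)]\,\eta(d\theta).
\]
Subtracting the case $t=s$ and adding the preceding equality, we get
\[
\E[\ind_A\ind_{\{\tau>r\}}(X_{t\wedge\sigma'}-X_{s\wedge\sigma'})]
=\E[\ind_A(U_{t\wedge\sigma}-U_{s\wedge\sigma})]=0 .
\]
So $X$ stopped at $\sigma'$ is a martingale. Now choose such times
$\sigma_n\le\rho_n$ with $\proba(\sigma_n<\rho_n)\le1/n$. Then
\[
\proba(\sigma_n'<\infty)=\proba(\sigma_n<\tau)\le\frac1n+\E[S_{\rho_n}]
\le\frac2n+\proba(\tau>n)\longrightarrow0 ,
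\]
and $\sigma'_1\vee\dots\vee\sigma'_n$ is a localizing sequence for $X$.
\end{proof}

Recall that $X$ is of class (DL) if, for each $t$, the variables $X_\nu$, with
$\nu\le t$ a $\bG$-stopping time, are uniformly integrable. A local martingale
is a martingale exactly when it is of class (DL). Theorem \ref{main} and
Proposition \ref{local} thus give the theorem in its original form.

\begin{Cor}\label{original}
A c\`adl\`ag process $X$ is a $\bG$-martingale if and only if it is of class
(DL) and has a decomposition satisfying \eqref{AD} for which $U$, or
equivalently $V$, is a local martingale up to $\zeta$.
\end{Cor}

\begin{Rems}\label{sharp}
The following examples account for each difference between our wording and that
of \cite[Theorem 5.7]{EJJ}.

1) \emph{The local condition alone does not give a martingale.} Let $\tau$ be
standard exponential and independent of $\ff$, and let $R$ be a positive
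$\ff$-local martingale with $R_0=1$ which is not a martingale, such as the
inverse of a three-dimensional Bessel process. Take $Y_t=e^tR_t$ and
$Y(\cdot)=0$. Then \eqref{AD} holds and $U=R$, but $\E[X_t]=\E[R_t]$ is not
constant.

2) \emph{Integrability does not follow from conditions 1) and 2) of Theorem
\ref{main}.} With the same $\tau$ and an $\ff$-Brownian motion $B$, take $Y=0$
and $Y_t(\theta)=(B_t-B_{t\wedge\theta})/\theta$. Then \eqref{AD} holds and
$U=0$, but $\E|X_t|=\infty$ for $t>0$.

3) \emph{The processes $Y$ and $V$ may have no limit at $\zeta$.} Let $\tau$ be
uniform on $(0,1)$ and independent of $\ff$, and let
$K_t=\int_0^t(1-s)^{-1/2}dB_s$ for $t<1$. Then $X_t=K_{t\wedge\tau}$ is a
square-integrable $\bG$-martingale, because $\E[-\log(1-\tau)]=1$. Any
decomposition has $Y=V=K$ on $[0,1)$, and $K$ has no limit at $\zeta=1$.

4) \emph{The martingale property of $M(\theta)$ must hold across the time
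$\zeta^\theta$ at which $\alpha(\theta)$ reaches zero.} In \cite{EJJ} it is
stated on $[\theta,\zeta^\theta)$. We read this as \eqref{AD}, the process
$M(\theta)$ being null from $\zeta^\theta$ on. Ignoring the jump at
$\zeta^\theta$ would not suffice. Let $\tau$ have a non-atomic law $\eta$ with
$p=\proba(\tau\le1)\in(0,1)$. Let $\F_t$ be trivial for $t<1$ and generated by
$\{\tau\le1\}$ for $t\ge1$. Take $Y=1$ and
$Y_t(\theta)=\alpha_{t\wedge\theta}(\theta)/\alpha_t(\theta)$. Then $U=\mu$ is a
martingale and $M(\theta)$ is constant on $[\theta,\zeta^\theta)$, but
$\E[X_1]=1-p+p^2<1=X_0$.
\end{Rems}

\section{Conclusion}

Under the density hypothesis, the martingale characterization rests on the
identity \eqref{key}. Once the after-default condition holds, defaults prior to
time $s$ contribute nothing to the expected increment after $s$, and the
remaining contribution is that of $U$. The after-default condition itself comes
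from the single test \eqref{sign}. Neither step needs the density to be
positive, and the local form follows from the same identity by stopping.

\end{document}
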